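# A direct proof of Sergeev's formula for the PBW transition matrix of $U_q^+(\mathfrak{sl}_3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev found that the transition matrix between the two PBW bases of $U_q^+(\mathfrak{sl}_3)$ is the $q$-oscillator solution of the tetrahedron equation. We prove this in under a page, using only the Serre relations. The recursion that defines the $q$-oscillator matrix turns out to be left multiplication by a single root vector. The oscillator intertwining relations, on which earlier proofs rest, follow as a corollary.

## 1. Introduction

### The theorem

Let $K$ be a field, and let $q\in K^\times$ not be a root of unity. Put
$$
[n]=q^{-n}-q^n,\qquad w^{(n)}=\frac{w^n}{[1][2]\cdots[n]},\qquad (q^2)_n=\prod_{s=1}^n(1-q^{2s}).
$$
The algebra $U=U_q^+(\mathfrak{sl}_3)$ has generators $a,b$ and the Serre relations
$$
a^2b+ba^2=(q+q^{-1})\,aba,\qquad b^2a+ab^2=(q+q^{-1})\,bab.
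$$
Set
$$
c=\frac{ab-q\,ba}{[1]},\qquad d=\frac{ba-q\,ab}{[1]}.
$$
In the notation of [S], $(a,b,c,d)=(e_1,e_2,e_{12},\tilde e_{12})$. The two Poincaré–Birkhoff–Witt (PBW) bases of $U$ are
$$
E_n=b^{(n_3)}c^{(n_2)}a^{(n_1)},\qquad F_m=a^{(m_1)}d^{(m_2)}b^{(m_3)}\qquad(m,n\in\mathbb Z_{\ge0}^3).
$$

Define polynomials $P_t$ by $P_0=1$ and
$$
P_{t+1}(x,y,z)=(1-x)(1-z)P_t(q^{-2}x,y,q^{-2}z)-q^{-2t}xz(1-y)P_t(x,q^{-2}y,z).\tag{1}
$$
The $q$-oscillator $R$-matrix of Bazhanov and Sergeev [BS], normalized as in [S], has entries
$$
r_m^n=\delta_{m_1+m_2,\,n_1+n_2}\;\delta_{m_2+m_3,\,n_2+n_3}\;
\frac{q^{(m_1-n_2)(m_3-n_2)}}{(q^2)_{m_2}}\,P_{m_2}(q^{2n_1},q^{2n_2},q^{2n_3}).\tag{2}
$$

**Theorem** (Sergeev [S, Theorem 1]). *For every $m\in\mathbb Z_{\ge0}^3$,*
$$
F_m=\sum_n r_m^n\,E_n .
$$

### Earlier proofs

Sergeev's proof is a sketch. He derives one recursion for the transition coefficients and states that the collection of all such recursions is equivalent to six oscillator relations, (10) below. He takes from [BS] the fact that (2) is the unique normalized solution of those relations.

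Kuniba, Okado and Yamada [KOY] proved, for every simple Lie algebra $\mathfrak g$, that PBW transition matrices equal the intertwiners of Soibelman's irreducible modules over the quantized function algebra $A_q(\mathfrak g)$. They reduce to rank two, where they match multiplication by the Chevalley generators with the action of certain elements of a localization of $A_q(\mathfrak g)$. Tanisaki [T] and Saito [Sa] gave uniform proofs, using induced modules and the Drinfeld pairing, and $q$-boson algebras, respectively.

These results are much more general than the Theorem, but to obtain (2) from them one must still compute the $\mathfrak{sl}_3$ intertwiner. Kuniba and Okado [KO, §2.3], following Kapranov and Voevodsky [KV], solve the intertwining relations as a finite sum. They identify the solution with (2) by checking the recursion (1) and its initial value.

### What is new

The contribution of this note is the proof in Section 2. The earlier proofs all compare the two sides of the Theorem with a third object, the solution of an overdetermined system of operator equations. They therefore have to connect the PBW bases to that system, show that its solution is unique, and solve it.

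Our proof omits the system altogether. It rests on one observation: **the recursion (1) is left multiplication by $d$.** This multiplication raises the middle index of $F_m$. On $E_n$ it produces two terms, because $d=q(ba-c)$, and these are the two terms of (1). The proof quotes no results. It uses no oscillators, representation theory, uniqueness argument or $q$-series summation.

The elementary ingredients are known. The $q$-commutation relations (5) are standard (see [La, §2.3]), and the rule (7) also underlies Sergeev's sample recursion. The case $m_2=0$ is Lusztig's commutation formula for divided powers [Lu, §42.1]. We prove all of these as we go.

## 2. Proof of the Theorem

**Restatement.** Put $p_t(i,j,k)=q^{(i-t)(k-t)}P_t(q^{2i},q^{2j},q^{2k})$, so that $p_0(i,j,k)=q^{ik}$. Evaluate (1) at $(q^{2i},q^{2j},q^{2k})$, multiply by $q^{(i-t-1)(k-t-1)}$, and use $1-q^{2n}=q^n[n]$. This gives
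$$
p_{t+1}(i,j,k)=q^{i+j}\Bigl(q^{k-j}[i][k]\,p_t(i-1,j,k-1)-q^{k+1}[j]\,p_t(i,j-1,k)\Bigr).\tag{3}
$$
When the Kronecker deltas in (2) are nonzero, $m_1-n_2=n_1-m_2$ and $m_3-n_2=n_3-m_2$. So the Theorem for $m=(l,t,h)$ says that
$$
(q^2)_t\,F_{l,t,h}=S_t(l+t,\,t+h),\qquad\text{where}\quad
S_t(A,B)=\sum_{\substack{i,j,k\ge0\\ i+j=A,\ j+k=B}}p_t(i,j,k)\,E_{i,j,k}.\tag{4}
$$

**Multiplication by $a$ and by $d$.** We have
$$
ca=q\,ac,\qquad ad=q\,da,\qquad db=q\,bd,\qquad bc=q\,cb.\tag{5}
$$
Indeed, when $c$ and $d$ are written out, each of the first two equations is the first Serre relation, and each of the last two is the second. The definitions of $c$ and $d$ also give
$$
ab=q^{-1}c+d,\qquad d=q(ba-c).\tag{6}
$$
Hence, for $k\ge1$,
$$
ab^k=(q^{-1}c+d)\,b^{k-1}=b^{k-1}(q^{-k}c+q^{k-1}d)=q^kb^ka+[k]\,b^{k-1}c.\tag{7}
$$
Likewise $db^k=q^{k+1}b^k(ba-c)$ for $k\geq 0$. Together with $ac^j=q^{-j}c^ja$, these two identities yield
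$$
aE_{i,j,k}=q^{k-j}[i+1]\,E_{i+1,j,k}+[j+1]\,E_{i,j+1,k-1},\tag{8}
$$
$$
dE_{i,j,k}=q^{k+1-j}[i+1][k+1]\,E_{i+1,j,k+1}-q^{k+1}[j+1]\,E_{i,j+1,k},\tag{9}
$$
where $E_{i,j+1,-1}$ means $0$.

We now prove (4) by induction. When we collect terms, the boundary needs no separate treatment, since any term that would come from a negative index carries the factor $[0]=0$.

**The case $t=0$.** For $l=0$, both sides of (4) equal $b^{(h)}$. For $l\ge1$, expand $aS_0(l-1,h)$ by (8). The monomial $E_{i,j,k}$ arises from $E_{i-1,j,k}$ and from $E_{i,j-1,k+1}$, with total coefficient
$$
q^{(i-1)k}q^{k-j}[i]+q^{i(k+1)}[j]=q^{ik}\bigl(q^{-j}[i]+q^i[j]\bigr)=q^{ik}[i+j]=q^{ik}[l].
$$
Thus $aS_0(l-1,h)=[l]\,S_0(l,h)$. Also $aF_{l-1,0,h}=[l]\,F_{l,0,h}$. So (4) holds for $t=0$, by induction on $l$.

**From $t$ to $t+1$.** Multiply (4) on the left by $q^{l+t+1}d$. Since $da^l=q^{-l}a^ld$, the left side becomes
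$$
(q^2)_t\,q^{t+1}[t+1]\,F_{l,t+1,h}=(q^2)_{t+1}F_{l,t+1,h}.
$$
By (9), the right side becomes a sum of the $E_{i,j,k}$ with $i+j=l+t+1$ and $j+k=t+h+1$. The monomial $E_{i,j,k}$ arises from $E_{i-1,j,k-1}$ and from $E_{i,j-1,k}$, and its total coefficient is exactly the right side of (3). The sum is therefore $S_{t+1}(l+t+1,\,t+h+1)$, which proves (4) for $t+1$. ∎

## 3. Supplements

The proof above uses nothing from this section. We include it to show that the known facts surrounding the statement of the Theorem also need no outside input.

### 3.1. The monomials form bases

The span of the $E_n$ contains $1$. It is stable under left multiplication by $b$, and by (8) under left multiplication by $a$. So it is all of $U$.

For linear independence, take the free $K[x,y]$-module with basis $(v_s)_{s\in\mathbb Z}$, and set
$$
av_s=v_{s+1},\qquad bv_s=\beta_sv_{s-1},\qquad \beta_s=q^sx+q^{-s}y.
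$$
Both Serre relations hold, because $\beta_{s-1}+\beta_{s+1}=(q+q^{-1})\beta_s$. We find $cv_s=q^{s+1}x\,v_s$, so $E_{i,j,k}v_0$ is a nonzero scalar multiple of
$$
x^j\beta_i\beta_{i-1}\cdots\beta_{i-k+1}\,v_{i-k}.
$$
Its part of highest degree in $y$ is a nonzero scalar multiple of $x^jy^kv_{i-k}$. These leading terms are distinct for distinct $(i,j,k)$, so the $E_n$ are linearly independent.

The automorphism $a\leftrightarrow b$ of $U$ exchanges $E_{i,j,k}$ and $F_{k,j,i}$. Hence the $F_m$ form a basis too.

### 3.2. The oscillator relations

On the space with basis $|0\rangle,|1\rangle,\dots$ define
$$
\alpha^+|s\rangle=|s+1\rangle,\qquad \alpha^-|s\rangle=(1-q^{2s})|s-1\rangle,\qquad \kappa|s\rangle=q^s|s\rangle.
$$
Subscripts indicate the factor of the tensor cube on which an operator acts. Let $\langle m|$ be the basis dual to $|n\rangle=|n_1,n_2,n_3\rangle$, and define the operator $r$ by $\langle m|r|n\rangle=r_m^n$.

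In [S], $r$ is introduced through the characterization below, which is known from [BS] and [KO]. Here we deduce it from the Theorem. So our proof covers Sergeev's statement whether $r$ is defined by (2) or by (10).

**Corollary.** *We have $r^2=1$. Moreover, $r$ is the unique operator that fixes $|0,0,0\rangle$ and satisfies*
$$
\begin{aligned}
r\,\kappa_2\alpha_1^\pm&=(\kappa_3\alpha_1^\pm+\kappa_1\alpha_2^\pm\alpha_3^\mp)\,r,\\
r\,\alpha_2^\pm&=(\alpha_1^\pm\alpha_3^\pm-q\,\kappa_1\kappa_3\alpha_2^\pm)\,r,\\
r\,\kappa_2\alpha_3^\pm&=(\kappa_1\alpha_3^\pm+\kappa_3\alpha_1^\mp\alpha_2^\pm)\,r.
\end{aligned}\tag{10}
$$

*Proof.* By (1), $P_t$ is symmetric in $x$ and $z$. So $r$ commutes with the exchange of tensor factors 1 and 3, and the third line of (10) follows from the first. Applying $a\leftrightarrow b$ to the Theorem and using this symmetry gives $E_m=\sum_nr_m^nF_n$. Hence $r^2=1$.

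*Lower signs.* Identify $E_n$ with $\langle n|$, so that $F_m=\langle m|r$ by the Theorem. Consider the two linear maps that send an element $w\in U$ of degree $A$ in $a$ to $q^{A+1}aw$ and to $q^{A+1}dw$. By (8) and (9), they are right multiplication by
$$
X=\kappa_3\alpha_1^-+\kappa_1\alpha_2^-\alpha_3^+
\qquad\text{and}\qquad
D=\alpha_1^-\alpha_3^--q\,\kappa_1\kappa_3\alpha_2^- .
$$
They send $F_m$ to $q^{m_2}(1-q^{2m_1+2})F_{m_1+1,m_2,m_3}$ and to $(1-q^{2m_2+2})F_{m_1,m_2+1,m_3}$, respectively. Therefore
$$
rX=\kappa_2\alpha_1^-\,r,\qquad rD=\alpha_2^-\,r.\tag{11}
$$
Multiplying by $r$ on the left and on the right gives the first two lines of (10) with the lower signs.

*Upper signs.* Write $D=Y+Z$, with $Y=\alpha_1^-\alpha_3^-$ and $Z=-q\kappa_1\kappa_3\alpha_2^-$. Since $YZ=q^2ZY$, the $q$-binomial theorem gives
$$
\frac{D^t}{(q^2)_t}=\sum_{s=0}^t\frac{Z^s\,Y^{t-s}}{(q^2)_s\,(q^2)_{t-s}}.
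$$
By (11),
$$
r_m^n=\frac{\langle m_1,0,m_3|\,rD^{m_2}\,|n\rangle}{(q^2)_{m_2}}.
$$
Put $N_n=(q^2)_{n_1}(q^2)_{n_2}(q^2)_{n_3}$, and suppose that the deltas in (2) are nonzero. Expanding $D^{m_2}$ and using (2) for the row $(m_1,0,m_3)$, we get
$$
\frac{r_m^n}{N_n}=\sum_s\frac{(-1)^s\,q^{uv+s(u+v+1)}}{(q^2)_s\,(q^2)_{m_2-s}\,(q^2)_{n_2-s}\,(q^2)_u\,(q^2)_v},
$$
where
$$
u=n_1-m_2+s=m_1-n_2+s,\qquad v=n_3-m_2+s=m_3-n_2+s.
$$
The sum runs over those $s$ for which all five subscripts are nonnegative.

This expression is symmetric in $m$ and $n$. Thus $r$ is self-adjoint for the bilinear form $(|m\rangle,|n\rangle)=\delta_{m,n}N_n$. For this form each $\kappa_\nu$ is self-adjoint, and $\alpha_\nu^+$ is adjoint to $\alpha_\nu^-$. The adjoints of the equations (11) are therefore the first two lines of (10) with the upper signs.

*Uniqueness.* By (2), $r$ fixes $|0,0,0\rangle$. Repeated application of $\kappa_2\alpha_1^+$, $\alpha_2^+$ and $\kappa_2\alpha_3^+$ to $|0,0,0\rangle$ produces a nonzero multiple of every basis vector. So an operator satisfying (10) is determined by its value on $|0,0,0\rangle$. ∎
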